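# Magnetization of a diluted Heisenberg antiferromagnetic chain: The ramp approximation with an optimal error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature magnetization $M$ of a diluted Heisenberg antiferromagnetic chain is a sum over finite chains. Long chains have been represented in this sum by a "rise and ramp" whose accuracy was not known. It is proved here that the moment of an open chain of $n$ spins $S$ differs from a straight ramp by at most $C(n+S)$, in units of $g\mu_B$. The constant $C$ is independent of $n$, $S$, and the magnetic field $B$. The bound holds for $k_BT\le|J|$, and neither term can be reduced in order. The classical-limit inequalities give only $n\sqrt S+S\sqrt n$. For every concentration $x$ of magnetic ions it follows that $M/M_0=\min(B/B_s,1)+O(1/S+1-x)$, where $M_0$ is the saturation value and $g\mu_BB_s=8S|J|$. For the infinite chain at $T=0$, the moment per spin is within $g\mu_B/2$ of the ramp at every field and for every $S$.

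## I. INTRODUCTION

Nonmagnetic ions cut an antiferromagnetic chain into segments, each with its own series of magnetization steps (MST's). Paduan-Filho *et al.* [1] calculated the resulting magnetization curve and compared it with data on TMMC:Cd. They treated segments of up to five spins exactly, and replaced all longer ones by a low-field rise followed by a linear ramp. This was safe for $x\le0.5$, where long segments are rare. No estimate was given for the error in the long segments themselves, which dominate as $x\to1$.

Later work has not, to my knowledge, supplied such an estimate. The diluted XX chain is solvable by free fermions [2], but the Heisenberg chain of general spin is not. Its crossover from quantum to classical behavior has been studied numerically [3,4], and the classical open chain has been analyzed in detail [5]. The MST's of rings are often described by the Landé interval rule [6]. Spin-wave theory predicts a quantum correction of order $g\mu_B$ per spin [7], but gives no bound on its remainder. Recently Wei [8] proved convexity of the lowest energy in the magnetization for a class that includes these models, and reported an independent proof by Jiang for spin 1/2. Convexity orders the MST's but does not locate them.

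The best general estimate that I know follows from Lieb's classical-limit inequalities [9]. They fix the energy to order $S|J|$ per spin. The magnetization is a derivative of the energy, and concavity turns this into an error of order $\sqrt S$ per spin. The purpose of the present paper is to replace $\sqrt S$ by a constant, at all fields.

The results are stated in Sec. II. The infinite chain is treated in Sec. III. Open chains are treated in Sec. IV for low and intermediate fields, and in Sec. V for high fields. Section VI adds the temperature.

## II. EQUILIBRIUM THEORY

### A. The Model

Energies are measured in units of $|J|$, moments in units of $g\mu_B$, and $T$ in units of $|J|/k_B$. The reduced field is $b=g\mu_BB/|J|$. An open chain has the Hamiltonian

$$H_n(b)=2\sum_{i=1}^{n-1}\mathbf S_i\cdot\mathbf S_{i+1}-b\sum_{i=1}^nS_i^z. \tag{1}$$

Its ground-state energy is $E_n(b)$ and its equilibrium moment is $\mu_n(b,T)$. The moment in any ground state is written $\mu_n(b)$. It is nondecreasing in $b$, and the variational principle gives

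$$E_n(b-1)-E_n(b)\le\mu_n(b)\le E_n(b)-E_n(b+1). \tag{2}$$

For the infinite chain, let $\epsilon(b)=\lim E_n(b)/n$, and let $m(b)$ be either one-sided derivative of $-\epsilon$. Rings have the same limit.

For a random distribution of the magnetic ions [1],

$$\frac M{M_0}=\sum_{n\ge1}P_n\frac{\mu_n}{nS},\qquad P_n=nx^{n-1}(1-x)^2. \tag{3}$$

The ramp is the function

$$r(b)=\min(b/8,\,S).$$

Below, $C$ and $c$ denote positive absolute constants, and $X\lesssim Y$ means $X\le CY$.

### B. Chains of any length

**Theorem 1.** For all $S$, all $n$, all $b>0$, and $0\le T\le1$,

$$|\mu_n(b,T)-n\,r(b)|\le C(n+S). \tag{4}$$

Thus an MST at which the moment reaches the value $\mu$ lies within $O(1+S/n)$ of the reduced field $8\mu/n$.

**Theorem 2.** For a ring with even $n\ge4$, let $\mathcal E(\mu)$ be the lowest exchange energy with total $S^z=\mu$. For $\mu=1,\dots,nS$,

$$|\mathcal E(\mu)-\mathcal E(\mu-1)-8\mu/n|\le4. \tag{5}$$

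Consequently, for all $S$ and $b>0$,

$$|m(b)-r(b)|\le\tfrac12. \tag{6}$$

### C. The diluted chain

Let $M_{>k}$ be the part of $M$ due to chains with $n>k$. These chains contain the fraction $P_{>k}=x^k[1+k(1-x)]$ of the spins. Since $\sum_{n>k}P_n/n=(1-x)x^k$, Eqs. (3) and (4) give

$$\left|\frac{M_{>k}}{P_{>k}M_0}-\frac{r(b)}S\right|\le C\left(\frac1S+\frac1{\bar n}\right),\qquad \bar n=k+\frac1{1-x}. \tag{7}$$

This holds for every $0<x<1$ and every $k\ge0$. The case $k=0$ is the formula in the abstract.

The case $k=5$ is the remainder approximated in Ref. [1]. The rise used there is smaller than $P_{>5}M_0/\bar n$. Equation (7) therefore also bounds the error of the rise and ramp approximation, when its ramp is ended at $b=8S$.

### D. Sharpness of the bound

For odd $n$ the zero-field ground state has spin $S$ [10]. Hence $\mu_n(0^+)=S$, and the term $S$ in Eq. (4) is necessary.

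The term $n$ is also necessary. At $b=8S$ the polarized state is a ground state [see Eq. (20) with $p=0$], so $\epsilon(8S)=-6S^2$. Therefore

$$\int_0^{8S}(r-m)\,db=-2S^2-\epsilon(0).$$

Start from the Néel state, whose energy per spin is $-2S^2$. In each group of three sites, put two neighbors in the state $\cos\phi\,|S,-S\rangle-\sin\phi\,|S-1,1-S\rangle$, or its spin-reversed version. The energy of the group changes by

$$(8S-2)\sin^2\phi-4S\sin\phi\cos\phi.$$

The minimum over $\phi$ is at most $-(\sqrt{20}-4)S$. The average of $r-m$ over $0<b<8S$ is thus at least $(\sqrt{20}-4)/24>1/60$, for every $S$.

## III. THE UNDILUTED CHAIN

### A. Polynomial representation

Rotate every second spin of the ring by $\pi$ about the $z$ axis. Represent states by polynomials of degree at most $2S$ in each variable $z_i$, with

$$S_i^z=S-z_i\partial_i,\qquad S_i^+=\partial_i,\qquad S_i^-=2Sz_i-z_i^2\partial_i.$$

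The exchange energy becomes $2nS^2-G$, where

$$G=\sum_{\langle ij\rangle}\left[2S(z_i+z_j)(\partial_i+\partial_j)-(z_i+z_j)^2\partial_i\partial_j\right]. \tag{8}$$

Homogeneous polynomials of degree $N$ have total $S^z=nS-N$. By the Perron–Frobenius theorem, the largest eigenvalue $\lambda_N$ of $G$ in this sector is simple. Its eigenvector $f_N$ has positive coefficients and is invariant under cyclic shifts.

For $N\le nS$ this eigenvector is annihilated by the total raising operator [10]. Equivalently, $f_N$ is unchanged when a constant is added to the variables of one sublattice and subtracted from those of the other.

A polynomial is called *stable* if it has no zero when all its variables lie in the open upper half plane. I use the following result (Theorem 1.1 of Ref. [8]). Suppose a real second-order differential operator preserves the degree bounds, and its second-order coefficients are nonpositive at all real points. Then the semigroup it generates maps stable polynomials, with real or complex coefficients, to stable polynomials. This applies to $G$. It is a form of the quantum Lee–Yang theorem [11]; see also Ref. [12].

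Fix $1\le N\le nS$. Let $g_N$ be the elementary symmetric polynomial of degree $N$ in the $z_i$, each repeated $2S$ times. Elementary symmetric polynomials are stable. Hence so is $g_N+yg_{N-1}$ for $\operatorname{Im}y>0$, and so is

$$e^{t(G-\lambda_N)}g_N+y\,e^{t(G-\lambda_{N-1})}g_{N-1}.$$

Let $t\to\infty$. By Hurwitz's theorem $f_N+yf_{N-1}$ is stable, and similarly $f_{N-1}$ is stable. The ratio

$$R=f_N/f_{N-1}$$

therefore has $\operatorname{Im}R\ge0$ when all $z_i$ are in the upper half plane.

### B. Derivatives of the ratio

Derivatives, denoted by subscripts, are evaluated at $\mathbf 1=(1,\dots,1)$. Normalize so that $R(\mathbf 1)=1$. Homogeneity and cyclic symmetry give

$$R_i=1/n,\qquad \partial_i\ln f_{N-1}=(N-1)/n. \tag{9}$$

A real rational function with nonnegative imaginary part in the upper half plane has the form

$$A+A't-\sum_k\frac{c_k}{t-t_k},\qquad A',c_k\ge0,\quad t_k\ \text{real}. \tag{10}$$

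First apply Eq. (10) to $R(w+t\mathbf 1)=tR(\mathbf 1+w/t)$, with $w$ real. The coefficient of $1/t$ at large $t$ is $\frac12\sum R_{ij}w_iw_j=-\sum c_k$. The matrix $R_{ij}$ is therefore negative semidefinite. This concavity is a known property of hyperbolic polynomials [13].

Next put $z_i=1+t$, with all other variables equal to 1. By continuity Eq. (10) again applies. For real $t>-2$, add $1-\eta$ to the sublattice containing $i$ and subtract it from the other. For small $\eta>0$ all variables become positive, so $f_{N-1}>0$. Thus all poles satisfy $t_k\le-2$, and

$$|R_{ii}|=2\sum_k\frac{c_k}{|t_k|^3}\le\sum_k\frac{c_k}{t_k^2}\le R_i=\frac1n.$$

Semidefiniteness now gives $|R_{ij}|\le1/n$ for all $i,j$.

### C. Fields at the MST's

Evaluate $Gf_N/f_N-Gf_{N-1}/f_{N-1}$ at $\mathbf 1$, using Eqs. (8) and (9):

$$\lambda_N-\lambda_{N-1}=8S-\frac{8(N-1)}n-4\sum_{\langle ij\rangle}R_{ij}.$$

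There are $n$ bonds, so the last term has modulus at most 4. With $\mu=nS-N+1$ this is Eq. (5).

A ground state with moment $\mu$ at the field $b$ satisfies

$$\mathcal E(\mu)-\mathcal E(\mu-1)\le b\le\mathcal E(\mu+1)-\mathcal E(\mu),$$

whenever these sectors exist. Hence $|\mu/n-r(b)|\le\frac12+\frac1n$. Integrating over $b$ and letting $n\to\infty$ proves Eq. (6). ∎

The proof used cyclic symmetry in Eq. (9), so open chains need a different argument. From now on $S\ge8$ and $n\ge2$, since otherwise Eq. (4) is trivial. Sections IV and V concern $T=0$.

## IV. LOW AND INTERMEDIATE FIELDS

### A. Coherent states

Let $P_\Omega$ project on the spin coherent state with direction $\Omega$. For a function $F$ on the sphere define [9]

$$\mathrm{Op}(F)=(2S+1)\int F(\Omega)P_\Omega\,\frac{d\Omega}{4\pi},$$

and similarly for several spins. Then $\|\mathrm{Op}(F)\|\le\max|F|$ and $\mathbf S=\sigma\,\mathrm{Op}(\Omega)$, where $\sigma=S+1$.

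For a given state, $\mathbb EF=\langle\mathrm{Op}(F)\rangle$ is an average over a probability distribution. It is the distribution of outcomes when the spin directions are measured. Put

$$s_i=\Omega_i^z,\quad \mathbf u_i=\tfrac12(\Omega_i+\Omega_{i+1}),\quad \mathbf d_i=\tfrac12(\Omega_i-\Omega_{i+1}),$$

$$a=\frac b{8\sigma},\qquad \mathbf v_i=\mathbf u_i-a\hat z.$$

Note that $\mathbf u_i\cdot\mathbf d_i=0$. Then $H_n(b)=\mathrm{Op}(\mathcal H_b)$, with

$$\mathcal H_b=4\sigma^2\sum_i|\mathbf v_i|^2-(n-1)\left(2\sigma^2+\frac{b^2}{16}\right)-\frac{b\sigma}2(s_1+s_n). \tag{11}$$

For $b\le8S$, the *canted state* is the product of coherent states with $\langle S^z_i\rangle=b/8$ and azimuths alternating between $0$ and $\pi$. Its energy gives

$$E_n(b)\le-(n-1)(2S^2+b^2/16). \tag{12}$$

In a ground state, therefore,

$$\sum_i\mathbb E|\mathbf v_i|^2\lesssim n/S+a. \tag{13}$$

### B. A family of trial states

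Let $\Phi_\tau$ move every $\Omega_i$ for a time $\tau$ along the vector field $-\nabla s_i=s_i\Omega_i-\hat z$.

**Lemma 1.** For any state, $0\le b'\le8S$, and $|\tau|\le1$,

$$E_n(b')\le\mathbb E[\mathcal H_{b'}\circ\Phi_\tau]+C|\tau|nS. \tag{14}$$

The error vanishes with $\tau$. This is the gain over the usual coherent-state inequalities.

*Proof.* For $\tau>0$, evolve each spin by the Lindblad equation for collective decay, whose coherent-state form is familiar from superradiance [14]. Its action on observables is

$$\begin{aligned}\sigma\mathcal LA&=S^+AS^--\tfrac12\{S^+S^-,A\}\\&=\tfrac i2\{S^x,[S^y,A]\}-\tfrac i2\{S^y,[S^x,A]\}-\tfrac12[S^x,[S^x,A]]-\tfrac12[S^y,[S^y,A]].\end{aligned}$$

For $\gamma=x,y,z$ there are two exact identities:

$$i[S^\gamma,\mathrm{Op}(F)]=\mathrm{Op}\big((\hat\gamma\times\Omega)\cdot\nabla F\big),$$

$$\{S^\gamma,\mathrm{Op}(F)\}=\mathrm{Op}\big(2\sigma\Omega^\gamma F-\nabla\Omega^\gamma\cdot\nabla F\big).$$

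The first expresses rotational covariance. The second follows by partial integration from

$$\{S^\gamma,P_\Omega\}=2S\Omega^\gamma P_\Omega+\nabla\Omega^\gamma\cdot\nabla P_\Omega.$$

This relation is immediate for spin 1/2, and extends to spin $S$ by taking tensor powers. Hence

$$\mathcal L\,\mathrm{Op}(F)=\mathrm{Op}(-\nabla s\cdot\nabla F+\sigma^{-1}DF),$$

where $D$ is a second-order differential operator with smooth coefficients independent of $S$.

Let $\rho_t$ be the evolved state and $F$ a one-spin or two-spin term of $\mathcal H_{b'}$. In the time derivative of $\mathrm{Tr}\,\rho_t\,\mathrm{Op}(F\circ\Phi_{\tau-t})$ the drift terms cancel. What remains is $O(S^2/\sigma)$, since the first two derivatives of $F\circ\Phi_{\tau-t}$ are $O(S^2)$. Integrating over $t$ and using $\rho_\tau$ as a trial state gives Eq. (14). For $\tau<0$, interchange $S^+$ and $S^-$. ∎

### C. Stationarity

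Let $b\le6S$, so that $a\le3/4$, and take a ground state at the field $b$. Equation (14) with $b'=b$ is an equality at $\tau=0$ and holds for both signs of $\tau$. The derivative of $\mathbb E[\mathcal H_b\circ\Phi_\tau]$ at $\tau=0$ is therefore $O(nS)$.

Omitting the bond index, $-d\mathbf u/d\tau=\hat z-u^z\mathbf u-d^z\mathbf d$. Since $\mathbf v\cdot\mathbf d=-ad^z$,

$$-\mathbf v\cdot\frac{d\mathbf u}{d\tau}=(1-a^2)v^z+a(d^z)^2+O(|\mathbf v|^2).$$

The end terms in Eq. (11) contribute $O(S^2)$ to the derivative. With Eq. (13),

$$\Big|\sum_i\mathbb E\big[(1-a^2)v_i^z+a(d_i^z)^2\big]\Big|\lesssim n/S+1.$$

Now $\mu_n=nb/8+\sigma\sum_i\mathbb Ev_i^z+O(S)$. Hence

$$|\mu_n-nb/8|\lesssim n+S+bY,\qquad Y=\sum_i\mathbb E(d_i^z)^2. \tag{15}$$

The quantity $Y$ measures the tilt of the staggered moment out of the plane normal to the field. It remains to prove $bY\lesssim n+S$. This is trivial for $b\le1$, so assume $b\ge1$.

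### D. Removal of the canting

Apply $\Phi_\tau$ with $\tanh\tau=a$, for which $\tau<1$. This is a Möbius map of the sphere. It multiplies the squared chord $|\Omega_i-\Omega_{i+1}|^2=4(1-|\mathbf u|^2)$ by $(1-a^2)/Q$, where

$$Q=(1-as_i)(1-as_{i+1})=(1-au^z)^2-a^2(d^z)^2.$$

The transformed vector $\mathbf u'$ therefore satisfies

$$|\mathbf u'|^2=\frac{|\mathbf v|^2-a^2|\mathbf u_\perp|^2-a^2(d^z)^2}Q\le(1+Ca)|\mathbf v|^2-\frac{a^2}4(d^z)^2,$$

where $(1-a)^2\le Q\le4$ was used.

Insert this in Eq. (14) with $b'=0$, for which $\mathcal H_0=4\sigma^2\sum|\mathbf u_i|^2-2(n-1)\sigma^2$. Equations (11) and (13) then give

$$\frac{b^2}{64}Y\le E_n(b)-E_n(0)+\frac{nb^2}{16}+Cb(n+S). \tag{16}$$

### E. Comparison with the infinite chain

Restrict a translation-invariant ground state of a long ring to $n$ consecutive sites. Since $2\mathbf S_i\cdot\mathbf S_j\ge-2S(S+1)$,

$$E_n(b)\le n\epsilon(b)+2S(S+1). \tag{17}$$

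Next take a zero-field ground state of the open chain. Measure the directions of its two end spins, and replace them by the corresponding coherent states. Each end-spin operator is thereby scaled by $S/\sigma$, so the average energy changes by at most $4S$.

Join many independent copies of this state. Rotate each copy as a whole, so that its first spin is antiparallel to the last spin of the preceding copy. The rotations cost no energy at $b=0$, and each junction has energy $-2S^2$. Thus

$$n\epsilon(0)\le E_n(0)+4S-2S^2. \tag{18}$$

By Eq. (6), $\epsilon(b)-\epsilon(0)\le-b^2/16+b/2$. Equations (17) and (18) give

$$E_n(b)-E_n(0)\le-nb^2/16+nb/2+6S. \tag{19}$$

Equations (16) and (19) show that $bY\lesssim n+S$. With Eq. (15), this proves Eq. (4) for $b\le6S$ and $T=0$.

## V. HIGH FIELDS

The factor $1-a^2$ makes the preceding argument fail near saturation. Here the end effects are instead confined to a layer, and the rest of the chain is compared with the ring.

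### A. Bond energy

Put $p=S-b/8$ and $L=S/p$, and assume $\frac12\le p\le S/2$. Bond $i$ joins sites $i$ and $i+1$. Let

$$\nu_i=S-S_i^z,\qquad N_i=\nu_i+\nu_{i+1},\qquad \Sigma_i^\pm=S_i^\pm+S_{i+1}^\pm.$$

The shifted bond energy is

$$\begin{aligned}h_i&=2\mathbf S_i\cdot\mathbf S_{i+1}-\tfrac b2(S_i^z+S_{i+1}^z)+2S^2+\tfrac{b^2}{16}=W_i-N_i,\\ W_i&=\Sigma_i^-\Sigma_i^++(N_i-2p)^2\ge0.\end{aligned} \tag{20}$$

Since $N_i\le2p+\frac12+\frac12(N_i-2p)^2$,

$$N_i\le3p+\tfrac12W_i,\qquad \tfrac12W_i-3p\le h_i\le W_i. \tag{21}$$

Up to a constant, $H_n(b)$ equals $\sum_ih_i+\frac b2(\nu_1+\nu_n)$. Call the ground-state energy of this operator $\tilde E_n$.

The canted state has $\langle h_i\rangle=0$. Therefore $\bar h=\lim\tilde E_n/n$ lies in $[-3p,0]$. For the same reason, translation-invariant ground states of even rings have $\langle W_i\rangle\le6p$.

### B. Pinning a spin

To *pin* a spin means to measure its direction $\Omega$ and replace it by the coherent state $\hat\Omega$ with the same azimuth and with $\hat\Omega^z=\alpha\equiv1-p/S$.

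**Lemma 2.** If one spin of a bond is pinned, the average of $h$ on that bond becomes at most $C(S+L\langle W\rangle)$. Here $\langle W\rangle$ refers to the same bond before pinning.

*Proof.* Label the two spins 1 and 2, and pin spin 2. Put $\mathbf w=\mathbf u-\alpha\hat z$. The new average of $h$ is

$$\mathbb E|\sigma\Omega_1+S\hat\Omega-2S\alpha\hat z|^2+S^2-\sigma^2\lesssim1+S^2\,\mathbb E\big(|\mathbf w|^2+|\hat\Omega-\Omega_2|^2\big). \tag{22}$$

We have $\mathrm{Op}(|\sigma\Omega_1+\sigma\Omega_2-2S\alpha\hat z|^2)=h+4S+2$. Hence

$$S^2\,\mathbb E|\mathbf w|^2\lesssim S+\langle W\rangle. \tag{23}$$

The component $w^z$ obeys a better bound. For given $\nu$, the variable $(1-s)/2$ has the beta distribution with parameters $\nu+1$ and $2S-\nu+1$. Thus $1-s$ has mean $(\nu+1)/\sigma$ and variance at most $(\nu+1)/\sigma^2$. The two spins are independent for given $\nu_1,\nu_2$. With Eq. (21),

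$$S^2\,\mathbb E(w^z)^2\lesssim\langle(N-2p)^2+N+1\rangle\lesssim p+\langle W\rangle. \tag{24}$$

Let $\theta_1,\theta_2$ be the polar angles of the two spins. Then

$$|\sin\theta_1-\sin\theta_2|\le2|\mathbf w|,\qquad |\cos\theta_1-\cos\theta_2|=2|d^z|\le4|\mathbf w|,$$

because $\alpha d^z=-\mathbf w\cdot\mathbf d$ and $\alpha\ge\frac12$. So $|\theta_1-\theta_2|\lesssim|\mathbf w|$.

Define $\bar\theta$ and $\hat\theta$ by $\cos\bar\theta=u^z$ and $\cos\hat\theta=\alpha$. The angle $\bar\theta$ lies between $\theta_1$ and $\theta_2$. Since $\hat\theta\le\pi/3$ and $\sin^2(\hat\theta/2)=1/(2L)$,

$$|w^z|=2\sin\frac{\bar\theta+\hat\theta}2\left|\sin\frac{\bar\theta-\hat\theta}2\right|\ge\frac{c\,|\bar\theta-\hat\theta|}{\sqrt L}.$$

Therefore $|\hat\Omega-\Omega_2|^2\lesssim|\mathbf w|^2+L(w^z)^2$. Equations (22)–(24) and $Lp=S$ complete the proof. ∎

Pinning allows pieces of chains to be joined. Keep the spins on one side of a pinned spin, in their state conditional on the outcome. A rotation about $z$ gives the pinned spin any desired azimuth, without changing the energy of the piece. Two pieces prepared independently can therefore share one pinned spin. Lemma 2 bounds the average energy of each adjacent bond.

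### C. Energy near the ends

Take a ground state and bonds $j\le k$. Pin the spins $j$ and $k+1$, and replace sites $j,\dots,k+1$ by the canted state. The variational principle, Eq. (21), and Lemma 2 give

$$\sum_{i=j}^k\langle W_i\rangle\le C\big[\,p(k-j+3)+S+L\langle W_{j-1}\rangle+L\langle W_{k+1}\rangle\big]. \tag{25}$$

If $j=1$, the term $L\langle W_{j-1}\rangle$ is replaced by $Sp$, which bounds the end term of the canted state. The same applies to the last term if $k=n-1$.

The terms on the right can be absorbed by the "hole-filling" device of elliptic theory [15]. Fix a bond $i_0$, and put $q=1-1/(KL)$ and $\omega_i=q^{|i-i_0|}$. Choose $j\le i_0\le k$ at random, with

$$\Pr(j\le i)=\omega_i\quad(1\le i\le i_0),\qquad \Pr(k\ge i)=\omega_i\quad(i_0\le i\le n-1).$$

Averaging Eq. (25) gives, for $X=\sum_i\omega_i\langle W_i\rangle$,

$$X\le C\Big[KS+L\,\frac{1-q}q\,X+Sp(\omega_1+\omega_{n-1})\Big].$$

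For a large absolute constant $K$, the middle term is at most $X/2$.

Now let $I$ be a stretch of at most $\lceil L\rceil$ consecutive bonds, at a distance $y$ from the nearer end. Taking $i_0\in I$ gives

$$\sum_{i\in I}\langle W_i\rangle\lesssim S+Sp\,e^{-cy/L}. \tag{26}$$

By the Cauchy–Schwarz inequality,

$$\sum_{i\in I}|\langle N_i\rangle-2p|\lesssim L\sqrt p+Se^{-cy/2L}.$$

Sum this over stretches covering the chain. Since $\sum_i\langle N_i\rangle=2(nS-\mu_n)+O(S)$,

$$|\mu_n-nb/8|\lesssim n\sqrt p+S. \tag{27}$$

This already proves Eq. (4) for $n\lesssim S/\sqrt p$.

### D. Changing the length

Put $\ell=\lceil8S/\sqrt p\rceil$, which exceeds $5L$. At distances $y\ge\ell/2$, the right side of Eq. (26) is $O(S+Spe^{-4c\sqrt p})=O(S)$. Every stretch of $\lceil L\rceil$ bonds at such a distance contains a bond with $\langle W\rangle\lesssim p$. Call such a bond *good*.

By Lemma 2, a good bond has energy $O(S)$ after either of its spins is pinned. The same is true of every bond in the ring.

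**Lemma 3.** Let $\delta_n=\tilde E_n-n\bar h$. Then $|\delta_n-\delta_{n'}|\lesssim S$ for all $n,n'\ge5\ell$.

*Proof.* First consider lengthening. Let $n_1\ge2\ell$ and $n'\ge n_1+3$. Cut the ground state of the $n_1$-spin chain at a good bond near its middle. Between the two pieces insert a pinned spin, then $n'-n_1-2$ spins from the ground state of a long ring, and then another pinned spin. Each of the four new bonds costs $O(S)$, and the removed bond had energy at least $-3p$. Letting the ring become infinite gives

$$\delta_{n'}\le\delta_{n_1}+CS. \tag{28}$$

Next consider shortening. Let $n\ge5\ell$, and cut the ground state at good bonds

$$j\in[\ell,2\ell-1],\qquad k\in[n-2\ell+1,n-\ell].$$

Join the two outer pieces through one pinned spin. This gives a trial state for a chain of length $n_1=j+1+n-k$, which lies between $2\ell$ and $4\ell$.

Join many copies of the middle piece through pinned spins, rotating each copy in turn about $z$. This gives a trial state for the infinite chain. Hence the energy of the middle piece is at least $(k-j+1)\bar h-CS$.

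Adding the two estimates gives $\tilde E_{n_1}+(k-j+1)\bar h\le\tilde E_n+CS$. Since $|\bar h|\le3p$, this means $\delta_{n_1}\le\delta_n+CS$. Together with Eq. (28), $\delta_{n'}\le\delta_n+CS$. Interchanging $n$ and $n'$ completes the proof. ∎

### E. The magnetization

Let $6S\le b\le8S-8$. The three fields $b'=b-1,\,b,\,b+1$ all satisfy the assumption of Sec. V A. Let $n_0$ be the largest of the three values of $5\ell$. Then $n_0\lesssim S/\sqrt p$, and Eq. (27) proves Eq. (4) for $n\le n_0$ at all three fields.

For $n>n_0$, Lemma 3 gives

$$E_n(b')=E_{n_0}(b')+(n-n_0)\epsilon(b')+O(S).$$

Using Eq. (2), then Eqs. (6) and (27),

$$\begin{aligned}\mu_n(b)&\le E_n(b)-E_n(b+1)\\&\le\mu_{n_0}(b+1)+(n-n_0)\,m(b+1)+CS\\&\le nb/8+C(n+S).\end{aligned}$$

The lower bound follows in the same way from $E_n(b-1)-E_n(b)$.

For $b>8S-8$, use $\mu_n(8S-8)\le\mu_n(b)\le nS$ and $S-1\le r(b)\le S$. This completes the proof of Eq. (4) at $T=0$.

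## VI. FINITE TEMPERATURE

Let $F_n(b,T)$ be the free energy, with $0\le b\le8S$. Lieb's inequality [9] states that

$$\mathrm{Tr}\,e^{-H_n/T}\le(2S+1)^n\int e^{-\mathcal H_b/T}\prod_i\frac{d\Omega_i}{4\pi}.$$

Take $T=S$ and use Eq. (11). For any vector $\mathbf y$, the integral of $e^{-S|\Omega-\mathbf y|^2}$ over the sphere is $O(1/S)$. Integrating the spins one at a time, and using Eq. (12), gives

$$F_n(b,S)\ge E_n(b)-CS(n+S).$$

The free energy is concave and nonincreasing in $T$. Hence

$$0\le E_n(b)-F_n(b,T)\lesssim n+S\qquad(T\le1).$$

It is also concave in $b$, so Eq. (2) holds with $F_n$ and $\mu_n(b,T)$ in place of $E_n$ and $\mu_n(b)$. For $1\le b\le8S-1$ this yields

$$\mu_n(b-1)-C(n+S)\le\mu_n(b,T)\le\mu_n(b+1)+C(n+S).$$

The remaining fields follow from monotonicity in $b$ and from $0\le\mu_n\le nS$. Theorem 1 is proved. ∎

## VII. SUMMARY

The contribution of long chains to the magnetization is a straight ramp ending at $g\mu_BB=8S|J|$. Its error, as a fraction of the saturation value of those chains, is $O(1/S+1/\bar n)$. This holds at every field and every concentration, and the order of the error cannot be improved.

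The constant is explicit only for rings and for the infinite chain. The constant in Eq. (4) has not been evaluated, so the present results do not replace the exact short-chain calculations used for TMMC:Cd at $x\le0.5$. The end contribution of order $S$ is bounded here, but its field dependence is not determined. Non-equilibrium effects in pulsed fields are not addressed.
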